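\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\begin{document}
\title{A sum rule for the bulk and outliers of perturbed iid matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A perturbation of bounded rank and norm that is independent of an iid matrix $X_n/\sqrt n$ creates boundedly many outliers and leaves the circular law intact. We determine exactly what a rank one perturbation $uv^*$ can do when the unit vector $u$ is deterministic and $v$ depends on $X_n$ in an arbitrary way. The least norm that produces a given limiting spectrum is given by
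\[
\log(1+\|v\|^2)=\frac1\pi\int_\Omega\frac{d^2z}{1-|z|^2}+\sum_{\theta}\log|\theta|^2 ,
\]
where $\theta$ runs over the outliers and $\Omega$ is the set on which the logarithmic potential falls below that of the circular law. In particular, changing one row by a vector of length $t$ can displace a fraction $t^2/(1+t^2)$ of the spectrum, and no more. The results hold for every real or complex atom distribution with $4+\eps$ moments.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
By eigenvalue interlacing, no Hermitian perturbation of bounded rank can change the limiting spectral distribution of a Hermitian matrix. Non-Hermitian matrices obey no such inequality, and the theory of their low rank perturbations rests on independence between the matrix and the perturbation. We first recall the main results of that theory.

\begin{defn}
Let $(x_{ij})_{i,j\ge1}$ be independent copies of a complex random variable $x$, the \emph{atom distribution}, with $\E x=0$ and $\E|x|^2=1$. We call $X_n=(x_{ij})_{i,j\le n}$ an \emph{iid matrix} and put $M=M_n:=X_n/\sqrt n$. The spectrum of $Y$ is written $\Lambda(Y)$, and the empirical distribution of the eigenvalues of a matrix $Y$ is written $\mu_Y$. The \emph{circular law} $\mu$ is the uniform probability measure on the open unit disc $\D$.
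\end{defn}

\begin{thm}[\cite{TV}, \cite{BY}]\label{circ}
If $\E|x|^4<\infty$, then almost surely $\mu_M\Rightarrow\mu$ and $\limsup_n\|M^k\|\le k+1$ for every $k$.
\end{thm}

\begin{thm}[\cite{TVK}, \cite{Tao}]\label{tao}
Let $\E|x|^4<\infty$ and let $A_n$ be deterministic, of bounded rank and norm. Then $\mu_{M+A}\Rightarrow\mu$ almost surely. If no eigenvalue of $A_n$ has modulus in $(1+\eps,1+3\eps)$, then almost surely the eigenvalues of $M+A$ of modulus at least $1+2\eps$ agree with those of $A$ up to $o(1)$.
\end{thm}

Rajagopalan \cite{Raj} found the joint fluctuations of these outliers for perturbations of any Jordan type. Related results are in \cite{BC}, \cite{BR} and \cite{Han}, and rank one perturbations are surveyed in \cite{DR}.

In many applications the perturbation is chosen after the matrix has been seen. In single input feedback control and in reservoir computing, for instance, one studies $M+uv^*$ with a fixed input vector $u$ and a vector $v$ that is computed from $M$. Without a bound on $v$, any spectrum can be obtained as soon as $u$ is cyclic for $M$ (see \cite{Krupnik}). We ask what remains of Theorem~\ref{tao} when the norm stays bounded and only the independence of $v$ is dropped. Both of its conclusions fail, and they are replaced by one exact formula.

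\subsection{Model and statement of results}
From now on we assume that
\begin{equation}\label{moment}
\E|x|^m<\infty\quad\text{for some }m>4 .
\end{equation}
We fix deterministic unit vectors $u=u_n\in\C^n$ and consider
\[
Y_n:=M_n+u_nv_n^*,
\]
where $v_n\in\C^n$ is arbitrary. For $u=e_1$ this is an arbitrary change of the first row.

\begin{defn}
Let $\nu$ be a probability measure on $\C$ and $\Theta$ a locally finite multiset in $\{|z|>1\}$. The \emph{outliers of $Y_n$ converge to $\Theta$} if the eigenvalue counting measure of $Y_n$ converges vaguely on $\{|z|>1\}$ to that of $\Theta$. If also $\mu_{Y_n}\Rightarrow\nu$, the \emph{spectrum of $Y_n$ converges to $(\nu,\Theta)$}.

Write $U_\nu(z):=\int\log|z-\zeta|\,d\nu(\zeta)$. We call $\nu$ \emph{admissible} if it has compact support and $U_\nu\le U_\mu$ on $\C$. In that case we put $\Omega_\nu:=\{U_\nu<U_\mu\}$ and define the \emph{cost}
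\[
I(\nu,\Theta):=L(\Omega_\nu)+\sum_{\theta\in\Theta}\log|\theta|^2,
\qquad\text{where}\quad L(E):=\int_E\frac{d\mu(z)}{1-|z|^2}.
\]
If $\nu$ is not admissible we put $I(\nu,\Theta):=\infty$.
\end{defn}

The set $\Omega_\nu$ is open. It lies in $\D$, because $U_\nu-\log|z|$ is subharmonic and nonpositive on $\{|z|>1\}\cup\{\infty\}$ and vanishes at $\infty$. Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{moment}. With probability one, both of the following hold for all $(\nu,\Theta)$.
\begin{enumerate}[label=(\alph*)]
\item For every sequence $(v_n)$, if the spectrum of $Y_n$ converges to $(\nu,\Theta)$ along a subsequence, then along that subsequence
\[
\liminf\log(1+\|v_n\|^2)\ge I(\nu,\Theta).
\]
\item If $I(\nu,\Theta)<\infty$, there is a sequence $(v_n)$ such that the spectrum of $Y_n$ converges to $(\nu,\Theta)$ and
\[
\lim\log(1+\|v_n\|^2)=I(\nu,\Theta).
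\]
\end{enumerate}
\end{thm}

The theorem yields a sharp substitute for interlacing, in which the norm of the perturbation takes the place of its rank. We normalize the total variation distance $d_{TV}$ to be at most $1$.

\begin{cor}\label{cor}
Assume \eqref{moment}. With probability one, the following hold for all $t\ge0$.
\begin{enumerate}[label=(\alph*)]
\item If $\limsup\|v_n\|\le t$, then every limit point $(\nu,\Theta)$ of the spectrum of $Y_n$ satisfies $\nu\ge\mu|_{\C\setminus\Omega_\nu}$ and
\[
\prod_{\theta\in\Theta}|\theta|^2\le(1+t^2)\bigl(1-d_{TV}(\nu,\mu)\bigr).
\]
In particular $d_{TV}(\nu,\mu)\le t^2/(1+t^2)$, and $\mu_{Y_n}\Rightarrow\mu$ whenever $\|v_n\|\to0$.
\item The maximum over $\|v\|\le t$ of the algebraic multiplicity of $0$ as an eigenvalue of $M+uv^*$ is
\[
\Bigl(\frac{t^2}{1+t^2}+o(1)\Bigr)n .
\]
\end{enumerate}
\end{cor}

\begin{rem}
We assume no regularity of $x$ and no delocalization of $u$. By Fubini's theorem $u$ may also be random and independent of the array $(x_{ij})$. Our method does not treat perturbations of higher rank, or those in which both $u$ and $v$ depend on the matrix.
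\end{rem}

\subsection{Discussion and related works}
Three examples show how the cost behaves.
\begin{enumerate}[label=(\roman*)]
\item If $\nu=\mu$, the least norm that produces the outliers $\Theta$ is $(\prod|\theta|^2-1)^{1/2}$. A deterministic $v$ produces at most one outlier, and needs norm greater than $1$ to do so.
\item Take a disc $D$ with $\overline D\subset\D$ and move the mass $\mu(D)$ to its centre, or spread it uniformly over a smaller concentric disc. In each case $\Omega_\nu=D$, so all these measures have the same cost. For
\begin{equation}\label{nualpha}
\nu_\alpha:=\alpha\delta_0+\mu|_{\{|z|^2\ge\alpha\}},\qquad 0\le\alpha<1,
\end{equation}
we get $L(\Omega_{\nu_\alpha})=-\log(1-\alpha)$. Thus the inequality in Corollary~\ref{cor}(a) is sharp.
\item If $\nu$ is supported in a disc $\{|z|\le r\}$ with $r<1$, its cost is infinite. So a bounded $v$ can reshape the interior of the spectrum but cannot shrink its radius.
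\end{enumerate}

The closest earlier work that we know is that of Schuessler, Dubreuil, Mastrogiuseppe, Ostojic and Barak \cite{SDMOB}. For Gaussian matrices, and at a physical level of rigor, they showed that a correlated rank one perturbation can create several outliers, and they computed the least norm needed. The outlier term in $I$ is therefore due to them. In their simulations the bulk does not change. As far as we know, the bulk term in $I$ is new, even for Gaussian matrices.

The bulk term has a simple reading. The squared condition number of a Ginibre eigenvalue at $z$ has mean about $n(1-|z|^2)$ \cite{CM}, and each eigenvalue in $\Omega_\nu$ contributes the reciprocal of this number, wherever it is sent. The order $U_\nu\le U_\mu$ is familiar from the theory of quadrature domains \cite{Sakai}. We borrow the name ``sum rule'' from the theory of Jacobi matrices \cite{KS}, where the size of a perturbation is likewise expressed as a bulk term plus a sum over outliers.

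The proofs in \cite{Tao} and \cite{Raj} expand the resolvent in a Neumann series, which converges only outside the disc. Inside the disc the resolvent is unbounded, and the eigenvalues are not determined by the limiting $*$-moments. Our main tool there is Proposition~\ref{est}\ref{bishop}. It says that a holomorphic solution of $(z-M)y(z)=O(1)$ is bounded as soon as it is polynomially bounded. We derive it by combining the decomposability of the circular operator, due to Dykema and Haagerup \cite{DH}, with the matrix concentration inequalities of \cite{BBvH} and \cite{BvH}. We also need a quantitative controllability estimate for $(M,u)$. Controllability of iid matrices was studied by Luh and O'Rourke \cite{LO}; we prove the form we need from the results of Tao and Vu \cite{TV}.

Section~\ref{secfree} proves the sum rule for the circular operator. Section~\ref{secest} gives the estimates that connect $M$ to this operator. The two passages between finite $n$ and the limit are Lemma~\ref{lower} and Lemma~\ref{sampling}, proved in Sections~\ref{seclower} and~\ref{secsampling}. Theorem~\ref{main} and Corollary~\ref{cor} follow in Section~\ref{secthm}. Appendix~\ref{appdet} contains two deterministic lemmas, and Appendix~\ref{apppoly} contains the polynomial bounds on $M$.

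\subsection{Notation}
Implied constants do not depend on $n$. We write $\Rightarrow$ for weak convergence of measures, $D(a,r)$ for an open disc, and $\int_\T$ for the average over the unit circle. For a vector $v$ in a Hilbert space, $v^*$ is the corresponding linear functional. A $*$-polynomial $q(T)$ is a noncommutative polynomial in $T$ and $T^*$. We put $R(z):=(z-M)^{-1}$ and
\begin{equation}\label{hn}
h_n(z):=\frac{\det(z-Y_n)}{\det(z-M)}=1-v_n^*R(z)u .
\end{equation}
We use two standard facts about subharmonic functions \cite[Section 3.2]{Hor}. On a domain, a sequence that is locally bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$. If $s_n\to s$ in $L^1_{\rm loc}$, then $\limsup\sup_K(s_n-f)\le\sup_K(s-f)$ for compact $K$ and continuous $f$ (Hartogs' lemma).

\section{A sum rule for the circular operator}\label{secfree}

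Let $\F$ be the Hilbert space with an orthonormal basis consisting of the finite words in two letters $\mathsf a,\mathsf b$, and let $o$ be the empty word. Let $\ell_1,\ell_2$ be the isometries that add $\mathsf a$ and $\mathsf b$, respectively, at the left end of a word. Voiculescu's circular operator is $c:=\ell_1+\ell_2^*$. The vectors $q(c)o$ are dense in $\F$, and $\tau(y):=o^*yo$ is a faithful trace on the von Neumann algebra $W^*(c)$. For $y\in W^*(c)$ we therefore have $\|y\|_2:=\|yo\|=\|o^*y\|$. The pair $(c,o)$ will be the limit of $(M,u)$.

\begin{defn}
A vector $v\in\F$ \emph{releases} an open set $O\subset\D$ if there is a holomorphic function $\eta:O\to\F^*$ such that
\[
\eta(z)(z-c)=v^*\quad\text{and}\quad\eta(z)o=1\qquad(z\in O).
\]
For $|z|>1$ we put $h_v(z):=1-v^*(z-c)^{-1}o$, and we let $\Theta_v$ be the multiset of zeros of $h_v$.
\end{defn}

Informally, $v$ releases $O$ when the function \eqref{hn} vanishes identically on $O$ in the limit.

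\begin{prop}\label{free}
\begin{enumerate}[label=(\alph*)]
\item If $v$ releases $O$, then
\begin{equation}\label{freeineq}
\log(1+\|v\|^2)\ge L(O)+\sum_{\theta\in\Theta_v}\log|\theta|^2 .
\end{equation}
\item Let $O$ be open with $\overline O\subset\D$, and let $\Theta$ be finite. Then some $v$ with $\Theta_v=\Theta$ releases $O$ and gives equality in \eqref{freeineq}.
\end{enumerate}
\end{prop}

We use the following results from \cite[Section 5]{DH}. For the fact that decomposability implies the estimate in (a), which is Bishop's property $(\beta)$, see \cite[Section 1.2]{LN}.

\begin{thm}[Dykema--Haagerup]\label{dh}
\begin{enumerate}[label=(\alph*)]
\item The operator $c$ is decomposable, with spectrum $\overline\D$. In particular, for a compact subset $K$ of an open set $O$ there is a constant $C$ such that $\sup_K\|y\|\le C\sup_O\|(z-c)y(z)\|$ for all holomorphic $y:O\to\F$.
\item For every Borel set $E$ there is a projection $p\in W^*(c)$ with $p^\perp cp=0$ and the following properties. The operators $c_1:=pcp$ and $c_2:=p^\perp cp^\perp$, acting on the ranges of $p$ and $p^\perp$, have spectra $\supp\mu|_E$ and $\supp\mu|_{E^c}$. Moreover $\tau(q(c_1)p)=\lim_N\frac1N\E\Tr q(T_N)$ for every $*$-polynomial $q$. Here $T_N$ is an upper triangular matrix of size $\lfloor\mu(E)N\rfloor$ with independent entries, which have law $\mu|_E/\mu(E)$ on the diagonal and are complex Gaussians of variance $1/N$ above it. The same holds for $c_2$, $p^\perp$ and $E^c$.
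\end{enumerate}
\end{thm}

Since $c^*$ is unitarily equivalent to $c$, part (a) shows that the function $\eta$ in the definition is unique. Hence \emph{if $v$ releases each of a family of open sets, it releases their union}.

Part (b) gives
\begin{equation}\label{W}
1+\|(z-c_1)^{-1}p\|_2^2=W_E(z):=\exp\int_E\frac{d\mu(\zeta)}{|z-\zeta|^2}\qquad\Bigl(|z|>\sup_{\zeta\in E}|\zeta|\Bigr).
\end{equation}
This computation goes back to \cite{CM} and \cite{DH}. Condition on the diagonal entries $\lambda_i$ of $T_N$ and add one column at a time. This gives
\[
1+\frac1N\E\Tr\bigl[((z'-T_N)^{-1})^*(z-T_N)^{-1}\bigr]=\prod_i\Bigl(1+\frac1{N(z-\lambda_i)\overline{(z'-\lambda_i)}}\Bigr).
\]
Now average over the $\lambda_i$, let $N\to\infty$ in each coefficient of the expansion in $1/z$ and $1/\overline{z'}$, and set $z'=z$.

\subsection{Proof of Proposition~\ref{free}}
Let $o_k$ be the word $\mathsf a^k$, and let $J_k$ be the isometry that adds $\mathsf b\mathsf a^k$ at the right end of a word. Then $\F$ is the orthogonal sum of the spaces $\C o_k$ and $J_k\F$ over $k\ge0$, and
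\[
co_k=o_{k+1},\qquad cJ_k=J_kc+o_ko^* .
\]
Write $a_k:=v^*o_k$, $v_k^*:=v^*J_k$, $f_k:=\eta o_k$ and $\eta_k:=\eta J_k$. The two equations for $\eta$ become
\begin{align}
f_0=1,\qquad f_{k+1}(z)&=zf_k(z)-a_k,\label{rec1}\\
\eta_k(z)(z-c)&=v_k^*+f_k(z)o^*.\label{rec2}
\end{align}
We have $h:=h_v=1-\sum_ka_kz^{-k-1}$. By \eqref{rec1} the $f_k$ are polynomials, and
\begin{equation}\label{gen}
\sum_{k\ge0}f_k(\zeta)z^{-k-1}=\frac{h(z)}{z-\zeta}.
\end{equation}
Let $\overline E\subset\D$, and take $p$, $c_1$, $c_2$ from Theorem~\ref{dh}. Substituting $c_1$ for $\zeta$ in \eqref{gen}, and using Parseval's identity and \eqref{W}, we obtain
\begin{equation}\label{parseval}
1+\sum_k|a_k|^2+\sum_k\|f_k(c_1)p\|_2^2=\int_\T|h|^2W_E .
\end{equation}
Minimizing the right side is Szeg\H{o}'s extremal problem, which enters linear control theory in a similar way \cite{Kalman}.

\subsubsection{The inequality}
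Let $E\subset O$ be compact. Multiplying \eqref{rec2} on the right by $(z-c_1)^{-1}p$ gives
\[
\eta_k(z)p=(v_k^*+f_k(z)o^*)(z-c_1)^{-1}p\qquad(z\in O\setminus E).
\]
Integrate over a cycle that winds once around $E$ and is null homologous in $O$. The left side contributes $0$, so $v_k^*p=-o^*f_k(c_1)p$. Hence $\|v_k\|\ge\|f_k(c_1)p\|_2$. By \eqref{parseval} and the concavity of the logarithm,
\[
\log(1+\|v\|^2)\ge\int_\T\log W_E+\int_\T\log|h|^2 .
\]
The first term equals $L(E)$, since $\int_\T|z-\zeta|^{-2}=(1-|\zeta|^2)^{-1}$. The second is at least $\sum_{\Theta_v}\log|\theta|^2$ by Jensen's formula, since $h$ lies in the Hardy space of $\{|z|>1\}$ and $h(\infty)=1$. Letting $E$ increase to $O$ proves (a).

\subsubsection{The extremal vector}
Take $E=O$ and
\[
h(z):=\prod_{\theta\in\Theta}\frac{z-\theta}{z-1/\bar\theta}\cdot\exp\Bigl(-\int_O\frac{\zeta}{z-\zeta}\,\frac{d\mu(\zeta)}{1-|\zeta|^2}\Bigr).
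\]
For $|z|=1$ we have $2\operatorname{Re}\frac{\zeta}{z-\zeta}=\frac{1-|\zeta|^2}{|z-\zeta|^2}-1$. Therefore $|h|^2W_O=e^{L(O)}\prod|\theta|^2$ on $\T$. Define $a_k$ by the expansion of $h$, define $f_k$ by \eqref{rec1}, and put $v_k^*:=-o^*f_k(c_1)p$. By \eqref{parseval} these are the components of a vector $v$ with $h_v=h$ that gives equality in \eqref{freeineq}.

It remains to solve \eqref{rec2} on $O$. Let $f_k[z,\zeta]:=(f_k(z)-f_k(\zeta))/(z-\zeta)$ and $b_k(z):=o^*f_k[z,c_1]p$. Then
\[
b_k(z)(z-c)=v_k^*+f_k(z)o^*p-b_k(z)cp^\perp .
\]
The spectrum of $c_2$ misses $O$, and $p^\perp(z-c)=(z-c_2)p^\perp$. So
\[
\eta_k(z):=b_k(z)+\bigl(f_k(z)o^*+b_k(z)c\bigr)p^\perp(z-c_2)^{-1}p^\perp
\]
solves \eqref{rec2}. Choose $r<1$ such that $D(0,r)$ contains $\overline O$ and the points $1/\bar\theta$. By \eqref{gen} and Cauchy's estimate, $f_k=O(r^k)$ on compact subsets of $D(0,r)$. Hence $\eta_k=O(r^k)$ on compact subsets of $O$. The components $f_k$ and $\eta_k$ therefore define a holomorphic $\eta:O\to\F^*$, which proves (b).\qed

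\subsection{A variant of Bishop's property}
We will need Theorem~\ref{dh}(a) with an unknown multiple of $o$ in the equation.

\begin{lem}\label{freebishop}
Let $D\subset\D$ be an open disc and $K\subset D$ compact. There is a constant $C$ such that all holomorphic $y:D\to\F$ and $g:D\to\C$ satisfy
\[
\sup_K(\|y\|+|g|)\le C\sup_D\|(z-c)y(z)-g(z)o\| .
\]
\end{lem}
\begin{proof}
Put $e(z):=(z-c)y(z)-g(z)o$ and suppose $\|e\|\le1$ on $D$. Let $D'\subset D$ be a closed disc whose interior contains $K$. Apply Theorem~\ref{dh}(b) with $E=\C\setminus D'$, so that $c_2$ has spectrum $D'$. On $D\setminus D'$,
\[
(z-c_2)^{-1}p^\perp e(z)=p^\perp y(z)-g(z)(z-c_2)^{-1}p^\perp o .
\]
Integrating around $D'$ gives $\|g(c_2)p^\perp\|_2=O(1)$. The Hilbert--Schmidt norm of a matrix dominates that of its diagonal, so the triangular model gives $\|g(c_2)p^\perp\|_2^2\ge\int_{D'}|g|^2d\mu$. This holds first for polynomials, and then for $g$ by approximation. Hence $g=O(1)$ on a neighbourhood of $K$, and Theorem~\ref{dh}(a) bounds $y$ on $K$.
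\end{proof}

\section{Estimates inside the bulk}\label{secest}

All the probabilistic input is collected in the next proposition. We write $N_Q$ for the number of eigenvalues of $M$ in $Q$.

\begin{prop}\label{est}
There are constants $B\ge1$ and $\gamma>0$ such that almost surely the following statements hold, the first four for all large $n$.
\begin{enumerate}[label=(\roman*)]
\item\label{outside} $M$ is invertible, $\|M\|\le3$, and $R(z)=O(1)$ on $\{|z|\ge1+\eps\}$ for each fixed $\eps>0$.
\item\label{poly} If $|z|\le4$ and $\dist(z,\Lambda(M))\ge n^{-2}$, then $\|R(z)\|\le n^B$ and $|U_{\mu_M}(z)-U_\mu(z)|\le n^{-\gamma}$.
\item\label{count} $N_Q=n\mu(Q)+O(n^{1-\gamma})$ uniformly over squares $Q\subset D(0,3)$.
\item\label{hautus} $\|l^*(z-M)\|+|l^*u|\ge n^{-B}\|l\|$ for all $z\in\C$ and $l\in\C^n$.
\item\label{iso} $u^*q(M)u\to\tau(q(c))$ for every $*$-polynomial $q$.
\item\label{bishop} Let $O\subset\D$ be open, and let $y_n:O\to\C^n$ and $g_n:O\to\C$ be holomorphic. Suppose that on each compact subset of $O$,
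\[
\|y_n\|+|g_n|\le n^{O(1)}\quad\text{and}\quad\|(z-M)y_n(z)-g_n(z)u\|=O(1).
\]
Then $\|y_n\|+|g_n|=O(1)$ on each compact subset of $O$. The same is true with $M^T$ in place of $M$.
\end{enumerate}
\end{prop}

Parts \ref{outside}--\ref{hautus} are proved in Appendix~\ref{apppoly}. Parts \ref{iso} and \ref{bishop} come from the following comparison, whose proof we postpone to Subsection~\ref{sspencil}. On $\F\oplus\F$ let $\hat c:=c\oplus c$ and $\hat P:=oo^*\oplus0$.

\begin{lem}\label{pencil}
There is $\gamma_0\in(0,1/8)$ with the following property. Let $A_0=A_0^*$, $A_1$ and $A_2=A_2^*$ be deterministic matrices of size $O(\log n)$ and norm $O(n^{\gamma_0})$, and put
\[
H(T,P):=A_0\otimes1+A_1\otimes T+A_1^*\otimes T^*+A_2\otimes P .
\]
Then almost surely $\Lambda(H(M,uu^*))$ lies in an $o(1)$ neighbourhood of $\Lambda(H(\hat c,\hat P))$.
\end{lem}

\subsection{Proof of Proposition~\ref{est}\ref{iso} and \ref{bishop}}
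Apply Lemma~\ref{pencil} to all constant matrices $A_i$ with rational real and imaginary parts. In the $C^*$-algebra of bounded sequences of matrices modulo null sequences, it gives $\Lambda(H(M,uu^*))\subset\Lambda(H(\hat c,\hat P))$. By the linearization theorem of Haagerup and Thorbj{\o}rnsen \cite[Section 2]{HT}, these inclusions imply that there is a unital $*$-homomorphism sending $\hat c$ to $(M_n)$ and $\hat P$ to $(u_nu_n^*)$. Applying it to the identity $\hat Pq(\hat c)\hat P=\tau(q(c))\hat P$ gives \ref{iso}.

For \ref{bishop}, fix a disc with rational centre $z_0$ and radius $3r$ whose closure lies in $\D$, and fix an integer $A\ge1$. Suppose that on this closed disc $\|y_n\|+|g_n|\le n^A$ and $(z-M)y_n-g_nu=O(1)$. We show that $\|y_n\|+|g_n|=O(1)$ on $D(z_0,r/4)$, on an almost sure event depending only on $(z_0,r,A)$. There are countably many such triples, and $M^T$ is again a normalized iid matrix, so this suffices.

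Put $k:=\lceil(A+1)\log n\rceil$ and $r':=re^{-\gamma_0/(A+1)}\ge r/2$. Then
\begin{equation}\label{weights}
(r/r')^{k+1}=O(n^{\gamma_0}).
\end{equation}
Replacing $y_n$ and $g_n$ by their Taylor polynomials of degree $k$ changes them by $O(1/n)$ on $D(z_0,r)$, so we may assume that they are polynomials of degree at most $k$.

For a vector valued polynomial $f=\sum_jf_j(z-z_0)^j$ write $\|f\|_r^2:=\sum_jr^{2j}\|f_j\|^2$. Consider the linear map
\[
\Gamma(T,P):(y,G)\mapsto\bigl((z-T)y-PG,\ (1-P)G\bigr)
\]
on pairs of vector valued polynomials of degree at most $k$. We use the norm $\|\cdot\|_{r'}$ on its domain and $\|\cdot\|_r$ on its range. Lemma~\ref{freebishop}, applied on $D(z_0,(r+r')/2)$ to each of the two copies of $\F$, shows that $\Gamma(\hat c,\hat P)$ is bounded below by a positive constant independent of $k$.

In orthonormal coordinates, \eqref{weights} shows that
\[
H:=\begin{pmatrix}0&\Gamma^*\\ \Gamma&1\end{pmatrix}
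\]
has the form required in Lemma~\ref{pencil}. By the Schur complement formula, a number $\lambda\ne1$ lies in $\Lambda(H)$ exactly when $\lambda(\lambda-1)\in\Lambda(\Gamma^*\Gamma)$. So $\Lambda(H(\hat c,\hat P))$ stays away from $0$. By Lemma~\ref{pencil} so does $\Lambda(H(M,uu^*))$, and hence $\Gamma(M,uu^*)$ is bounded below uniformly for large $n$. Applying it to $(y_n,g_nu)$ gives $\|y_n\|_{r'}+\|g_n\|_{r'}=O(1)$, as required.\qed

\subsection{Proof of Lemma~\ref{pencil}}\label{sspencil}
We use the following combination of \cite[Theorem 2.6]{BvH} and \cite[Theorem 2.10]{BBvH}. Let $H=H_0+\sum_iH_i$ be a sum of $d\times d$ Hermitian matrices, where $H_0$ is deterministic and the $H_i$ are independent and centered with $\|H_i\|\le\varrho$. Let $\varsigma^2:=\|\E(H-H_0)^2\|$, and let $\upsilon^2$ be the norm of the covariance matrix of the entries of $H$. Write the Gaussian matrix with the same mean and covariance as $H_0+\sum_ig_iG_i$, with independent standard real Gaussians $g_i$. Let $H_{\rm free}$ be the result of replacing the $g_i$ by free semicircular elements. Then, with probability at least $1-2de^{-\log^2d}$, the set $\Lambda(H)$ lies within distance
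\begin{equation}\label{bvh}
C\bigl(\sqrt{\upsilon\varsigma}+\upsilon+\varrho^{1/3}\varsigma^{2/3}+\varrho\bigr)\log^2d
\end{equation}
of $\Lambda(H_{\rm free})$, where $C$ is an absolute constant.

\subsubsection{Step 1}
We first truncate. By \eqref{moment}, $\sum_j4^j\,\P(|x|^m>4^j)<\infty$. So almost surely $\max_{i,j\le n}|x_{ij}|\le n^{2/m}$ for large $n$. Let $\tilde x$ be $x1_{\{|x|\le n^{2/m}\}}$ minus its mean. That mean is $O(n^{-3/2})$, and $\E|\tilde x|^2=1+O(1/n)$. Replacing $x$ by $\tilde x$ thus changes $M$ by $O(1/n)$ in norm, and we make this replacement.

Put $\delta:=1/2-2/m$ and $\gamma_0:=\delta/4$. For $H=H(M,uu^*)$ we have
\[
\varsigma=O(n^{\gamma_0}),\qquad\upsilon=O(n^{\gamma_0-1/2}\sqrt{\log n}),\qquad\varrho=O(n^{\gamma_0-\delta}).
\]
The bound on $\upsilon$ holds because the matrices $A_1\otimes e_ie_j^*$ are orthogonal in the Hilbert--Schmidt inner product. So \eqref{bvh} is $o(1)$, and the failure probabilities are summable.

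\subsubsection{Step 2}
We now identify $H_{\rm free}$. Choose $\alpha,\beta\in\C$ such that $\alpha g_1+\beta g_2$ has the same second moments as $\tilde x$. Realize the semicircular elements as $l_{ij}+l_{ij}^*$ and $l'_{ij}+l_{ij}'^*$, where $l_{ij},l'_{ij}$ are the creation operators on the full Fock space over $\C^{2n^2}$. These are isometries with orthogonal ranges. Put
\[
S_1:=\frac1{\sqrt n}\sum_{i,j}e_ie_j^*\otimes(\alpha l_{ij}+\beta l'_{ij}),\quad
S_2:=\frac1{\sqrt n}\sum_{i,j}e_je_i^*\otimes(\bar\alpha l_{ij}+\bar\beta l'_{ij}),\quad
S_3:=u\otimes1 .
\]
Then $H_{\rm free}=H(S_1+S_2^*,S_3S_3^*)$. Direct multiplication gives
\[
S_1^*S_1=S_2^*S_2=\E|\tilde x|^2,\quad S_3^*S_3=1,\quad S_2^*S_1=\frac{\E\tilde x^2}n,\quad\|S_3^*S_1\|,\|S_3^*S_2\|\le n^{-1/2}.
\]
The row $S=(S_1,S_2,S_3)$ is therefore within $O(n^{-1/2})$ of the isometry $S(S^*S)^{-1/2}$. At the price of an $o(1)$ change in $H_{\rm free}$, we may assume that the $S_i$ are isometries with orthogonal ranges.

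The words in $S_1,S_2$ applied to the range of $S_3$ span a reducing subspace. On it, $(S_1,S_2,S_3S_3^*)$ is a direct sum of copies of $(\ell_1,\ell_2,oo^*)$. On its complement, $S_3S_3^*=0$ and $(S_1,S_2)$ is a $*$-homomorphic image of $(\ell_1,\ell_2)$, since the latter is the universal pair of isometries with orthogonal ranges \cite{Cuntz}. Hence $\Lambda(H(S_1+S_2^*,S_3S_3^*))\subset\Lambda(H(\hat c,\hat P))$.\qed

\subsection{Limits of vectors}\label{sslimits}
Until the end of Section~\ref{secthm} we fix a realization for which Proposition~\ref{est} holds. The arguments there are deterministic, and they apply equally along subsequences.

For a bounded sequence $\xi_n\in\C^n$ and $\xi\in\F$, write $\xi_n\weak\xi$ if $\xi_n^*q(M)u\to\xi^*q(c)o$ for every $*$-polynomial $q$. The following facts are immediate from Proposition~\ref{est}\ref{iso} and the density of the vectors $q(c)o$. Every bounded sequence has a convergent subsequence. We have $u\weak o$. If $\xi_n\weak\xi$, then $\|\xi\|\le\liminf\|\xi_n\|$ and $M\xi_n\weak c\xi$. By Montel's theorem, a locally bounded sequence of holomorphic functions with values in $\C^n$, or in its dual, has a subsequence converging in this sense at every point to a holomorphic limit.

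Write $v_n\to v$ if $v_n\weak v$ and $\|v_n\|\to\|v\|$. Every $v\in\F$ is such a limit: take $v_n=q_n(M)u$, where $q_n(c)o\to v$ and $q_n$ changes slowly enough. If $v_n\to v$, then $\|v_n-q(M)u\|\to\|v-q(c)o\|$ for every $q$. Consequently
\begin{equation}\label{pairing}
v_n\to v\ \text{ and }\ \xi_n\weak\xi\quad\text{imply}\quad v_n^*\xi_n\to v^*\xi .
\end{equation}

Finally, a \emph{good grid} is a square grid of mesh $1/\log n$ whose lines stay at distance at least $n^{-2}$ from $\Lambda(M)$. One exists for large $n$, because in each coordinate the forbidden translations have measure at most $2/n$.

\section{The limit of a bounded perturbation}\label{seclower}

\begin{lem}\label{lower}
Suppose that $v_n\weak v$ and $\mu_{Y_n}\Rightarrow\nu$. Then the outliers of $Y_n$ converge to $\Theta_v$, the measure $\nu$ is admissible, and $v$ releases $\Omega_\nu$.
\end{lem}

\begin{proof}
By Proposition~\ref{est}\ref{outside}, the functions $h_n$ are locally bounded on $\{|z|>1\}\cup\{\infty\}$. Their Laurent coefficients converge to those of $h_v$. The first claim follows from Hurwitz's theorem.

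The matrices $Y_n$ are bounded, so $\nu$ has compact support and $U_{\mu_{Y_n}}\to U_\nu$ in $L^1_{\rm loc}$. By \eqref{hn} and Proposition~\ref{est}\ref{poly},
\[
U_{\mu_{Y_n}}-U_{\mu_M}=\frac1n\log|h_n|\le O\Bigl(\frac{\log n}n\Bigr)
\]
outside a set of area $o(1)$. Thus $U_\nu\le U_\mu$ almost everywhere, and hence everywhere.

For the last claim it is enough to show that $v$ releases every open set $O$ with $\overline O\subset\Omega_\nu$. On a compact neighbourhood of $\overline O$ we have $U_\nu-U_\mu\le-3\kappa$ for some $\kappa>0$. Let $\mathcal Q$ be the family of squares of a good grid that meet $\overline O$. Hartogs' lemma and Proposition~\ref{est}\ref{poly} give, for large $n$,
\begin{equation}\label{small}
|h_n|\le e^{-2\kappa n}\quad\text{on }\partial Q\text{ for all }Q\in\mathcal Q .
\end{equation}

We first show that $v_n$ is almost orthogonal to the corresponding invariant subspaces. Let $\Pi_Q:=\frac1{2\pi i}\oint_{\partial Q}R(z)\,dz$ be the Riesz projection. It has norm at most $n^B$ and rank $N_Q=O(n/\log^2n)$. For every polynomial $f$,
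\begin{equation}\label{moments}
|v_n^*f(M)\Pi_Qu|=\Bigl|\frac1{2\pi i}\oint_{\partial Q}fh_n\,dz\Bigr|\le e^{-2\kappa n}\sup_\D|f| .
\end{equation}
Let $T$ be the restriction of $M$ to the range of $\Pi_Q$. For $l$ in that range we have $\|\Pi_Q^*l\|\ge\|l\|$. Applying Proposition~\ref{est}\ref{hautus} to $\Pi_Q^*l$ gives
\[
\|l^*(z-T)\|+|l^*\Pi_Qu|\ge n^{-2B}\|l\| .
\]
By Lemma~\ref{krylov} in Appendix~\ref{appdet}, each unit vector in the range of $\Pi_Q$ therefore equals $f(M)\Pi_Qu$ for a polynomial with $\sup_\D|f|\le n^{O(N_Q)}=e^{o(n)}$. Together with \eqref{moments} this shows that $\Pi:=\sum_{Q\in\mathcal Q}\Pi_Q$ satisfies $\|v_n^*\Pi\|\le e^{-\kappa n}$ for large $n$.

Now put $\eta_n(z):=v_n^*(1-\Pi)R(z)$. This function has no poles in the squares of $\mathcal Q$. On their boundaries it is $O(n^B)$, and by \eqref{small}
\[
\eta_n(z)u=1-h_n(z)-v_n^*\Pi R(z)u=1+o(1).
\]
By the maximum principle both estimates hold throughout $O$. Moreover $\eta_n(z)(z-M)=v_n^*(1-\Pi)=v_n^*+o(1)$. Proposition~\ref{est}\ref{bishop}, applied to $M^T$ with $y_n=\eta_n^T$ and $g_n=0$, shows that the $\eta_n$ are locally bounded on $O$. Any subsequential limit $\eta$ satisfies $\eta(z)(z-c)=v^*$ and $\eta(z)o=1$.
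\end{proof}

\section{A sampling inequality}\label{secsampling}

To prove Theorem~\ref{main}(b) we will prescribe a positive fraction of the eigenvalues exactly. By duality, this requires a lower bound on $\|g(M)u\|$ for rational functions $g$ of degree proportional to $n$. We work in the following setting.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The measure $\nu$ is admissible, $w:=U_\mu-U_\nu$, and $K$ is a compact set with $\supp w\subset K\subset\D$.
\item\label{S2} $\Theta$ is a finite multiset in $\{|z|>1\}$. The $Z_n$ are multisets in $K\setminus\Lambda(M)$ such that $\frac1n\sum_{a\in Z_n}\delta_a\Rightarrow\sigma$, where $\sigma\le(1-\eps)\nu$ for some $\eps\in(0,1)$.
\end{enumerate}
Let $\pi_n$ be the monic polynomial whose zeros are $Z_n$ and $\Theta$. Let $\G_n$ be the space of functions $f/\pi_n$, where $f$ is a polynomial with $\deg f<\deg\pi_n$.

\begin{lem}\label{sampling}
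Let $g_n\in\G_n$, and suppose that $\xi_n:=g_n(M)u$ has norm at most $1$. Put $y_n(z):=R(z)(g_n(z)u-\xi_n)$. Then $g_n$ and $y_n$ are holomorphic and locally bounded, uniformly in large $n$, on $(\C\cup\{\infty\})\setminus(K\cup\Theta)$.
\end{lem}

The idea is that wherever $g_n$ is large, it must spend one zero on each eigenvalue of $M$, and it has too few zeros for that. The precise statement is as follows.

\begin{lem}\label{rouche}
Let $g$ be a rational function with no poles in $\Lambda(M)$ and $\|g(M)u\|\le1$. Let $Q\subset D(0,3)$ be a closed square with no poles of $g$ on $\partial Q$, and let $1\le j\le N_Q$. If $|g|>n^{(B+2)j}$ on $\partial Q$, then $g$ has at least $j$ zeros in $Q$.
\end{lem}
\begin{proof}
Bring $M$ to upper triangular form by a unitary change of basis, with $j$ eigenvalues from $Q$ in the last positions. Let $T$ be the lower right $j\times j$ block and $b$ the vector of the last $j$ coordinates of $u$. The pair $(T,b)$ inherits Proposition~\ref{est}\ref{hautus}, and $\|g(T)b\|\le1$. Let $f$ be the Hermite interpolant of $g$ at these $j$ eigenvalues, so that $\deg f<j$ and $f(T)=g(T)$. By Lemma~\ref{krylov}, $|f|\le n^{(B+2)j}$ on $D(0,3)$. The function $g-f$ has the same poles as $g$ and at least $j$ zeros in $Q$. The claim follows from Rouch\'e's theorem.
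\end{proof}

\subsection{Proof of Lemma~\ref{sampling}}
We may assume $g_n\ne0$. On compact subsets of $\D\setminus K$ we bound $|g_n|$ first by $e^{o(n)}$, then by $n^{O(1)}$, and finally by $O(1)$.

\subsubsection{Step 1}
Write $g_n=f_n/\pi_n$, $s_n:=\frac1n\log|g_n|$ and $\beta_n:=\sup_\D\frac1n\log|f_n|$. Let $\omega_n$ be $1/n$ times the counting measure of the zeros of $f_n$. We claim that for every $\delta>0$ and every continuous, compactly supported $\chi\ge0$,
\begin{equation}\label{shadow}
\int\chi\,d\omega_n\ge\int_{\{s_n>\delta\}}\chi\,d\mu-o(1).
\end{equation}
Apply Lemma~\ref{grid} to $\log|g_n|$ on $\D$, with $\kappa=n$. By Markov's inequality, the set $\{s_n>\delta\}\cap\D$ is covered, up to area $o(1)$, by grid squares of side $1/\log n$ on whose boundaries $|g_n|\ge e^{\delta n/2}$. These squares have $N_Q=O(n/\log^2n)$, so by Lemma~\ref{rouche} each contains at least $N_Q$ zeros of $g_n$. Proposition~\ref{est}\ref{count} now gives \eqref{shadow}.

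By the maximum principle,
\[
\frac1n\log|f_n(z)|\le\beta_n+\frac{\deg\pi_n}n\log^+|z| .
\]
Given any subsequence, we may therefore pass to a further one along which $\frac1n\log|f_n|-\beta_n$ converges in $L^1_{\rm loc}$ and $\beta_n\to\beta\in[-\infty,\infty]$. Also $\frac1n\log|\pi_n|\to U_\sigma$, both in $L^1_{\rm loc}$ and locally uniformly off $K\cup\Theta$. If $\beta=-\infty$ the desired bound is clear. If $\beta=\infty$, then $\mu(s_n>1)\to1$, and \eqref{shadow} contradicts $\deg f_n\le(1-\eps+o(1))n$.

Suppose then that $\beta$ is finite. We have $s_n\to s$ in $L^1_{\rm loc}$, where $s$ is bounded above near $\infty$ and $\Delta s=2\pi(\omega-\sigma)$, with $\omega$ the vague limit of $\omega_n$. By \eqref{shadow} and Fatou's lemma, $\omega\ge\mu|_{\{s>0\}}$. Put $\psi:=s-(1-\eps)w$. Since $\Delta w=2\pi(\mu-\nu)$ and $\sigma\le(1-\eps)\nu$,
\[
\Delta\psi\ge2\pi\bigl(1_{\{s>0\}}-1+\eps\bigr)\mu .
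\]
Kato's inequality states that $\Delta\psi\ge f$ with $\psi,f\in L^1_{\rm loc}$ implies $\Delta\psi^+\ge1_{\{\psi>0\}}f$ (see \cite[Chapter 6]{Ponce}). As $\{\psi>0\}\subset\{s>0\}$, we obtain
\[
\Delta\psi^+\ge2\pi\eps\,\mu|_{\{\psi>0\}} .
\]
So $\psi^+$ agrees almost everywhere with a subharmonic function on $\C$ that is bounded above, and is therefore constant. The last inequality then gives $\mu(\psi>0)=0$, so the constant is $0$. In particular $s\le0$ off $K$. By Hartogs' lemma,
\begin{equation}\label{subexp}
\sup_F\log|g_n|\le o(n)\qquad\text{for every compact }F\subset\D\setminus K .
\end{equation}

\subsubsection{Step 2}
Suppose that along a subsequence there are points $z_n$ in a compact set $F\subset\D\setminus K$ with $\log|g_n(z_n)|/\log n\to\infty$. To a point $a$ with $\kappa:=\log|g_n(a)|>0$ we attach the radius
\[
r:=(\kappa/n)^{1/4}+(\log n)^{-2}.
\]
Start at $z_n$. If $\overline{D(a,4r)}$ contains a point where $\log|g_n|\ge2\kappa$, move there and repeat. By \eqref{subexp}, $\kappa=o(n)$ as long as we stay in a fixed compact neighbourhood of $F$ in $\D\setminus K$. Since $\kappa$ at least doubles at each move, there are at most $\log_2n$ moves, and the radii sum to $o(1)$. So we never leave that neighbourhood, and we stop at a point $a$ with
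\[
\log|g_n(a)|=\kappa,\qquad\log|g_n|\le2\kappa\ \text{ on }D(a,4r),\qquad\frac\kappa{\log n}\to\infty,\qquad\frac\kappa{nr^2}\to0 .
\]

The function $2\kappa-\log|g_n|$ is nonnegative and superharmonic on $D(a,4r)$. Its mean over this disc and over each smaller concentric disc is thus at most $\kappa$. This has two consequences. First, $\log|g_n|>\kappa/2$ on at least a third of $D(a,r)$. Second, the mean of $\bigl|\log|g_n|\bigr|$ over $D(a,3r)$ is $O(\kappa)$.

By Jensen's formula, $g_n$ has $O(\kappa)$ zeros $a_i$ in $D(a,3r)$. The harmonic function $\log|g_n|-\sum_i\log(|z-a_i|/r)$ has mean absolute value $O(\kappa)$ on $D(a,3r)$, and so has gradient $O(\kappa/r)$ on $D(a,2r)$. Hence Lemma~\ref{grid} applies. It provides at least $\frac12\log^2n$ grid squares of side $r/\log n$ in $D(a,2r)$ on whose boundaries $\log|g_n|\ge\kappa/4$.

By Proposition~\ref{est}\ref{count}, each of these squares contains at least $nr^2/(4\log^2n)$ eigenvalues. By Lemma~\ref{rouche}, the number of zeros of $g_n$ in $D(a,2r)$ is therefore at least
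\[
\frac{\log^2n}2\Bigl\lfloor\min\Bigl(\frac{nr^2}{4\log^2n},\ \frac\kappa{5(B+2)\log n}\Bigr)\Bigr\rfloor .
\]
The ratio of this number to $\kappa$ tends to infinity, a contradiction. So $|g_n|\le n^{O(1)}$ on compact subsets of $\D\setminus K$.

\subsubsection{Step 3}
The vector $y_n(z)$ is obtained by substituting $M$ for $\zeta$ in $(g_n(z)-g_n(\zeta))/(z-\zeta)$ and applying the result to $u$. It is therefore holomorphic wherever $g_n$ is. By Step 2 and the maximum principle on the squares of a good grid, $\|y_n\|\le n^{O(1)}$ on compact subsets of $\D\setminus K$. Since $(z-M)y_n-g_nu=-\xi_n$, Proposition~\ref{est}\ref{bishop} shows that $g_n$ and $y_n$ are locally bounded on $\D\setminus K$.

Finally choose $r_0<1$ with $K\subset D(0,r_0)$. After multiplication by $\prod_{\theta\in\Theta}(1-\theta/z)$, both functions are holomorphic on $\{|z|\ge r_0\}\cup\{\infty\}$. The maximum principle completes the proof.\qed

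\section{Proof of Theorem~\ref{main}}\label{secthm}

Part (a) is now short. If the lower limit is finite, pass to a subsequence that attains it and along which $v_n\weak v$. By Lemma~\ref{lower}, $\nu$ is admissible, $\Theta=\Theta_v$, and $v$ releases $\Omega_\nu$. Since $\|v\|\le\liminf\|v_n\|$, Proposition~\ref{free}(a) gives the claim.

Part (b) needs two more lemmas.

\begin{lem}\label{place}
Assume \ref{S1} and \ref{S2}, and let $O$ be open with $K\subset O$ and $\overline O\subset\D$. There are vectors $v_n$ with
\[
\log(1+\|v_n\|^2)\to L(O)+\sum_{\theta\in\Theta}\log|\theta|^2
\]
such that $\Lambda(Y_n)$ contains $Z_n$, with multiplicities, for large $n$. The outliers of $Y_n$ converge to $\Theta$, and every limit point $\nu'$ of $\mu_{Y_n}$ satisfies $\nu'\ge\sigma+\mu|_{\C\setminus\overline O}$.
\end{lem}
\begin{proof}
Let $v$ and $\eta$ come from Proposition~\ref{free}(b). Extend $\eta$ to $\{|z|>1\}$ by $\eta(z):=v^*(z-c)^{-1}$, and choose $\tilde v_n\to v$. For a function $g$ vanishing at $\infty$ write $g_\infty:=\lim_{z\to\infty}zg(z)$. We claim that
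\begin{equation}\label{dual}
\sup\bigl\{|\tilde v_n^*g(M)u+g_\infty|:g\in\G_n,\ \|g(M)u\|\le1\bigr\}\to0 .
\end{equation}
Take any $g_n$, $\xi_n$ and $y_n$ as in Lemma~\ref{sampling}. By that lemma, every subsequence has a further subsequence along which they converge to limits $g$, $\xi$ and $y$. The functions $g$ and $y$ are holomorphic off $K\cup\Theta$ and vanish at $\infty$. The order of the pole of $g$ at $\theta$ is at most the multiplicity of $\theta$ in $\Theta$. Moreover
\begin{equation}\label{limiteq}
(z-c)y(z)=g(z)o-\xi .
\end{equation}
Applying $\eta(z)$ gives
\[
v^*y(z)-g(z)=g(z)\bigl(\eta(z)o-1\bigr)-\eta(z)\xi .
\]
The factor $\eta o-1$ vanishes on $O$ and equals $-h_v$ on $\{|z|>1\}$. So the right side extends holomorphically across $K$ and $\Theta$. Thus $v^*y-g$ is entire and vanishes at $\infty$, which means that $g=v^*y$. By \eqref{limiteq}, $zy(z)\to-\xi$ as $z\to\infty$. Hence $g_\infty=-v^*\xi$, and \eqref{dual} follows from \eqref{pairing}.

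By \eqref{dual}, for large $n$ the map $g(M)u\mapsto-\tilde v_n^*g(M)u-g_\infty$ is a well defined linear functional of norm $o(1)$ on a subspace of $\C^n$. Adding its representing vector to $\tilde v_n$, we obtain $v_n\to v$ with
\[
v_n^*g(M)u=-g_\infty\qquad\text{for all }g\in\G_n .
\]
Let $a$ have multiplicity $k$ in $Z_n$. Taking $g(\zeta)=(a-\zeta)^{-j}$ for $1\le j\le k$ shows that $h_n$ vanishes to order at least $k$ at $a$. So $\Lambda(Y_n)$ contains $Z_n$, and $\nu'\ge\sigma$.

By Lemma~\ref{lower}, the outliers converge to $\Theta_v=\Theta$ and $v$ releases $\Omega_{\nu'}$. Hence $v$ releases $O\cup\Omega_{\nu'}$. But $v$ gives equality in \eqref{freeineq} for $O$, so $\mu(\Omega_{\nu'}\setminus O)=0$. The open set $\Omega_{\nu'}\setminus\overline O$ is therefore empty, and $\nu'=\mu$ off $\overline O$.
\end{proof}

\begin{lem}\label{erode}
Every admissible $\nu$ is a weak limit of admissible measures $\nu^\delta$ such that $U_\mu-U_{\nu^\delta}$ has compact support in $\Omega_\nu$. In particular $\nu\ge\mu|_{\C\setminus\Omega_\nu}$.
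\end{lem}
\begin{proof}
The function $w:=U_\mu-U_\nu$ is nonnegative and lower semicontinuous, and $\Delta w\le2$. Put
\[
w^\delta(z):=\min_{|e|\le\delta}w(z+e).
\]
Then $w^\delta-|z|^2/2$ is a lower semicontinuous infimum of superharmonic functions, and so is superharmonic. Thus $\Delta w^\delta\le2$. Also $w^\delta$ vanishes within distance $\delta$ of $\C\setminus\Omega_\nu$, so it has compact support in $\Omega_\nu\subset\D$. It follows that $\nu^\delta:=\mu-\frac1{2\pi}\Delta w^\delta$ is a probability measure with potential $U_\mu-w^\delta$. By lower semicontinuity, $w^\delta$ increases to $w$ as $\delta\to0$, so $\nu^\delta\Rightarrow\nu$. The inequality $\nu^\delta\ge\mu|_{\C\setminus\Omega_\nu}$ passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Fix $\delta>0$, $\eps\in(0,1)$ and a finite multiset $\Theta'\subset\Theta$. Cover $\supp w^\delta$ by finitely many open discs with closures in $\Omega_\nu$, and let $O$ be their union. Let $K$ be the union of slightly smaller closed discs, chosen so that $\supp w^\delta\subset K$ and $\mu(\overline O\setminus K)\le\eps$. Put $\sigma:=(1-\eps)\nu^\delta|_K$, and choose $Z_n\subset K\setminus\Lambda(M)$ with $\frac1n\sum_{a\in Z_n}\delta_a\Rightarrow\sigma$.

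Lemma~\ref{place}, applied to $\nu^\delta$ and $\Theta'$, gives vectors with $\lim\log(1+\|v_n\|^2)\le I(\nu,\Theta)$ whose outliers converge to $\Theta'$. Every limit point $\nu'$ of $\mu_{Y_n}$ dominates $\sigma+\mu|_{\C\setminus\overline O}$. This measure has mass at least $1-2\eps$ and is also dominated by $\nu^\delta$. So $d_{TV}(\nu',\nu^\delta)\le2\eps$.

Now let $\delta,\eps\to0$ and let $\Theta'$ increase to $\Theta$. Weak and vague convergence are metrizable, so a diagonal argument gives one sequence $(v_n)$ for which the spectrum converges to $(\nu,\Theta)$ and $\limsup\log(1+\|v_n\|^2)\le I(\nu,\Theta)$. Part (a) supplies the matching lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Lemma~\ref{lower}, if $(v_n)$ is bounded then every subsequence has a further subsequence along which the spectrum converges. Let $(\nu,\Theta)$ be such a limit. By Lemma~\ref{erode}, $\nu\ge\mu|_{\C\setminus\Omega_\nu}$, and so $d_{TV}(\nu,\mu)\le\mu(\Omega_\nu)$. Among sets of given measure, a disc centred at $0$ minimizes $L$. Hence $L(\Omega_\nu)\ge-\log(1-\mu(\Omega_\nu))$, and Theorem~\ref{main}(a) gives part (a).

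Since $\nu(\{0\})\le d_{TV}(\nu,\mu)$, part (a) gives the upper bound in (b). For the lower bound let $0<\alpha<t^2/(1+t^2)$. Apply Lemma~\ref{place} to the measure $\nu_\alpha$ of \eqref{nualpha}, with $\Theta=\emptyset$ and $K=\{|z|^2\le\alpha\}$. Take for $O$ a slightly larger disc with $L(O)<\log(1+t^2)$, and for $Z_n$ the point $0$ repeated $\lfloor(1-\eps)\alpha n\rfloor$ times. This is allowed because $M$ is invertible. Letting $\eps\to0$ and $\alpha\to t^2/(1+t^2)$ finishes the proof.
\end{proof}

\appendix

\section{}\label{appdet}
This appendix proves the two deterministic lemmas used in Sections~\ref{seclower} and~\ref{secsampling}. The first is a quantitative form of the Hautus test for controllability.

\begin{lem}\label{krylov}
Let $T$ act on a Hilbert space of dimension $j$, with $\|T\|\le3$. Let $b$ be a vector, and suppose that for some $\delta\in(0,1]$,
\[
\|l^*(z-T)\|+|l^*b|\ge\delta\|l\|\qquad\text{for all }z\text{ and }l .
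\]
Then every vector $\xi$ equals $f(T)b$ for a unique polynomial $f$ of degree less than $j$, and $|f|\le(6j/\delta)^j\|\xi\|$ on $D(0,3)$.
\end{lem}
\begin{proof}
Testing the hypothesis on a left eigenvector gives $\|b\|\ge\delta$. Choose an orthonormal basis $b_1=b/\|b\|,b_2,\dots,b_j$ in which $T=(t_{ki})$ is upper Hessenberg. For $i<j$, take a unit left eigenvector of the block of $T$ with indices greater than $i$, and extend it by zeros. Testing the hypothesis on this vector gives $|t_{i+1,i}|\ge\delta$. Hence $b_i=f_i(T)b$, where $f_1=1/\|b\|$ and
\[
t_{i+1,i}f_{i+1}(z)=zf_i(z)-\sum_{k\le i}t_{ki}f_k(z).
\]
By induction, $\deg f_i=i-1$ and $|f_i|\le\delta^{-1}(6j/\delta)^{i-1}$ on $D(0,3)$. Expanding $\xi$ in the basis proves the lemma.
\end{proof}

\begin{lem}\label{grid}
On $D(a,2r)$ let $\phi=\phi_0+\sum_i\pm\log|z-a_i|$, where $\phi_0$ is $O(\kappa/r)$-Lipschitz and there are $O(\kappa)$ points $a_i\in\C$. Then there is a square grid of mesh $r/\log n$, whose lines avoid the $a_i$, such that
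\[
\int_{D(a,r)}\ \max_{z'\in\partial Q(z)}|\phi(z')-\phi(z)|\,d^2z=O\Bigl(\frac{\kappa r^2}{\log n}\Bigr).
\]
Here $Q(z)$ is the square of the grid that contains $z$.
\end{lem}
\begin{proof}
Put $\ell:=r/\log n$ and translate the grid uniformly at random. The term $\phi_0$ contributes $O(\kappa\ell r)$ to the integral. For the term $\log|z-a_i|$, the maximum is $O(\ell/|z-a_i|)$ when $|z-a_i|\ge4\ell$. Otherwise it is
\[
O\bigl(1+\bigl|\log(|z-a_i|/\ell)\bigr|+|\log(d_i/\ell)|\bigr),
\]
where $d_i$ is the distance from $a_i$ to the grid lines. Since $\E|\log(d_i/\ell)|=O(1)$, each such term contributes $O(\ell r)$ in expectation. Some translation therefore satisfies the bound.
\end{proof}

\section{}\label{apppoly}
Here we prove parts \ref{outside}--\ref{hautus} of Proposition~\ref{est}. For a unit vector $l\in\C^n$ let
\[
\rho_\beta(l):=\sup_{a\in\C}\P\Bigl(\Bigl|\sum_i\bar l_ix_{i}-a\Bigr|\le\beta\Bigr),
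\]
where the $x_i$ are independent copies of $x$. We use three known results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \cite[Theorem 2.1]{TV} For all $A,C>0$ there is $B'$ such that $\P(\|(X_n+N)^{-1}\|\ge n^{B'})=O(n^{-A})$, uniformly over deterministic $N$ with $\|N\|\le n^C$.
\item\label{F2} \cite[Theorem 3.2]{TV} If $\beta,p\ge n^{-O(1)}$, then the unit vectors with $\rho_\beta(l)\ge p$ can be covered by $n^{-2n/5}p^{-n}+e^{o(n)}$ balls of radius $\beta$ in the $\ell^\infty$ norm.
\item\label{F3} \cite{Bai}, \cite[Chapter 11]{BS} There are laws $\lambda_z$ on $[0,7]$, for $|z|\le4$, with $\int\log t\,d\lambda_z(t)=U_\mu(z)$ and $\lambda_z([0,t])=O(t)$, and there is $\gamma_1>0$, such that the following holds. Almost surely, for large $n$ and all $|z|\le4$, the empirical law of the singular values of $z-M$ is within Kolmogorov distance $n^{-\gamma_1}$ of $\lambda_z$.
\end{enumerate}
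The estimate \ref{F3} is the part of Bai's proof of the circular law that does not use a density; compare \cite{TV}.

Part \ref{outside} follows from Theorem~\ref{circ}, the Neumann series and \ref{F1}. From now on all events are intersected with $\{\|M\|\le3\}$. Let $M_0(z):=z-M$. For $1\le j\le n$ let $M_j(z)$ be $z-M$ with its $j$th column replaced by $u$.

\begin{lem}\label{cover}
For every $b>0$ there is $B$ such that almost surely, for large $n$ and all $0\le j\le n$, the following holds. The polynomial $\det M_j$ is nonzero, and $\|M_j(z)^{-1}\|\le n^B$ at every point $|z|\le4$ whose distance from its zeros is at least $n^{-b}$.
\end{lem}
\begin{proof}
There is $B'$ such that $\P(\|M_j(z)^{-1}\|>n^{B'})=O(n^{-2b-5})$, uniformly in $j$ and $|z|\le5$. For $j=0$ this is \ref{F1}. For $j\ge1$, choose $i$ with $|u_i|\ge n^{-1/2}$ and condition on row $i$ of $M$. The Schur complement $S$ of the $(i,j)$ entry of $M_j(z)$ is $-n^{-1/2}$ times an iid matrix of size $n-1$, plus a fixed matrix of norm $O(\sqrt n)$. Since $\|M_j(z)^{-1}\|=O(n)(1+\|S^{-1}\|)$, the bound again follows from \ref{F1}.

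By Fubini's theorem, Markov's inequality and the Borel--Cantelli lemma, almost surely for large $n$ each set $\{|z|\le5:\|M_j(z)^{-1}\|>n^{B'}\}$ has area at most $n^{-2b-2}$. In particular $\det M_j$ is nonzero. Let $z$ be as in the statement and put $D:=D(z,n^{-b}/2)$. The exceptional set occupies a fraction $O(n^{-2})$ of $D$. So $|\det M_j|\ge n^{-B'n}$ at some point of $D$. On $D$ the function $|\det M_j|$ varies by a factor of at most $3^n$, and $\|M_j\|\le9$. Hence $\log\|M_j^{-1}\|\le O(n\log n)$ throughout $D$. This function is subharmonic on $D$, so its value at $z$ is at most $B'\log n+o(1)$.
\end{proof}

\begin{proof}[Proof of \ref{poly} and \ref{count}]
The resolvent bound is Lemma~\ref{cover} with $j=0$ and $b=2$. At such points $z$ all singular values of $z-M$ lie in $[n^{-B},7]$. Integration by parts and \ref{F3} give
\[
|U_{\mu_M}(z)-U_\mu(z)|=O\bigl((n^{-\gamma_1}+n^{-B})\log n\bigr).
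\]
The remaining points of $D(0,4)$ have area $O(n^{-3})$, and $U_{\mu_M}$ is bounded in $L^2(D(0,4))$. So $U_{\mu_M}-U_\mu$ has norm $O(n^{-\gamma_2})$ in $L^1(D(0,4))$ for some $\gamma_2>0$. Approximate $1_Q$ from above and below by functions that are smooth on scale $\delta$, and integrate by parts. This gives $|\mu_M(Q)-\mu(Q)|=O(\delta+\delta^{-2}n^{-\gamma_2})$, and we take $\delta=n^{-\gamma_2/3}$.
\end{proof}

The proof of \ref{hautus} follows the pigeonhole argument of \cite{TV}, and then conditions on all but one column, in the spirit of \cite{TVsimple}.

\begin{lem}\label{poor}
Almost surely, for large $n$, the following holds. If $|z|\le5$ and a unit vector $l$ is orthogonal to all but one of the columns of $z-M$, then $\rho_{n^{-81}}(l)\le n^{-4}$.
\end{lem}
\begin{proof}
Symmetrization and the Paley--Zygmund inequality give a constant $c_0>0$ with $\rho_{1/2-c_0}(l)\le1-c_0$ for all unit vectors $l$. Put $\beta_i:=n^{2i-81}$ for $0\le i\le40$. If $\rho_{\beta_0}(l)>n^{-4}$, then by the pigeonhole principle there are $i<40$ and a dyadic number $p\ge n^{-4}/2$ with
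\[
p\le\rho_{\beta_i}(l)\le\rho_{\beta_{i+1}}(l)\le2n^{1/10}p .
\]
Fix $i$, $p$ and the omitted column $j$. By \ref{F2}, the set of unit vectors satisfying these inequalities contains a $2\beta_i$-net of itself, in the $\ell^\infty$ norm, of size at most $n^{-2n/5}p^{-n}+e^{o(n)}$. Replace $l$ by a nearby point $l'$ of this net, and $z$ by a nearby point $z'$ of a $\beta_i$-net of $\{|z|\le5\}$. For each $k\ne j$ we then have
\[
|l'^*X_ne_k-\sqrt n\,z'\overline{l'_k}|\le17n\beta_i\le\beta_{i+1}.
\]
For fixed $l'$ and $z'$, these $n-1$ events are independent, and each has probability at most $\min(2n^{1/10}p,1-c_0)$. There are $n^{O(1)}$ choices of $i$, $p$, $j$ and $z'$. For each of them the union bound over $l'$ gives
\[
\bigl(n^{-2n/5}p^{-n}+e^{o(n)}\bigr)\min(2n^{1/10}p,1-c_0)^{n-1},
\]
which is exponentially small.
\end{proof}

\begin{proof}[Proof of \ref{hautus}]
For each $j\ge1$ with $\det M_j\not\equiv0$, and each zero $z'$ of $\det M_j$ with $|z'|\le5$, choose a unit vector $l'$ orthogonal to all columns of $z'-M$ other than the $j$th. Make the choice measurably in those columns. There are at most $n^2$ triples $(j,z',l')$, and $(z',l')$ is independent of column $j$. By Lemma~\ref{poor} and the Borel--Cantelli lemma, almost surely for large $n$ every triple satisfies
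\begin{equation}\label{far}
\sqrt n\,|l'^*(z'-M)e_j|>n^{-81}.
\end{equation}

Take $B\ge83$ from Lemma~\ref{cover} with $b=83$. Suppose that $\|l^*(z-M)\|+|l^*u|<n^{-B}$ for some unit vector $l$. Then $|z|\le4$, and there is a unit vector $\xi$ with $\|(z-M)\xi\|<n^{-B}$. Choose $j$ with $|\xi_j|\ge n^{-1/2}$. Since $\|l^*M_j(z)\|<n^{-B}$, Lemma~\ref{cover} gives a zero $z'$ of $\det M_j$ within $n^{-83}$ of $z$. The corresponding vector $l'$ satisfies
\[
|l'^*(z'-M)e_j|\,|\xi_j|=|l'^*(z'-M)\xi|\le2n^{-83},
\]
which contradicts \eqref{far}.
\end{proof}

\end{document}
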